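\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\RB}{\mathrm{B}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ui}{\U^\imath}
\newcommand{\Udot}{\dot{\U}}
\newcommand{\Uidot}{\dot{\U}^\imath}
\newcommand{\AU}{{}_\A\Udot}
\newcommand{\AUi}{{}_\A\Uidot}
\newcommand{\OK}[1]{{}_{#1}\mathbf{O}(K\backslash G)}
\newcommand{\vs}{\varsigma}
\newcommand{\wb}{w_\bullet}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Coordinate rings and stable bases for Kac--Moody symmetric pairs}
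\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bao and Song constructed an integral form, a canonical basis and a good filtration for the quantized coordinate ring of a symmetric space of finite type, for a special choice of the parameters $\vs_i$. We construct all three for every symmetric pair of symmetrizable Kac--Moody type and for all parameters $\vs_i$. We show that their theorem on based coinvariants holds in this generality if and only if the parameters satisfy an explicit inequality. The same inequality is equivalent to the stability of $\imath$canonical bases. This proves the stability conjecture of Bao and Wang in all Kac--Moody types.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a connected reductive group and let $K$ be the fixed point subgroup of an involution. Lusztig \cite{Lu09} obtained the coordinate ring of $G$ over $\BZ$ from the canonical basis of the modified quantum group. Bao and Song \cite{BS24} did the same for $K\backslash G$. To a quantum symmetric pair $(\U,\Ui)$ they attached an algebra $\OK{\A}$ over $\A=\BZ[q,q^{-1}]$, which specializes to the coordinate ring of $K\backslash G$ in every characteristic other than $2$. They showed that it has a canonical basis and a good filtration. They deduced both facts from a third one: the $\Ui$-coinvariants of a finite-dimensional based $\U$-module form a based module.

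These results have two hypotheses. The group is of finite type, and the parameters $\vs_i$ of $\Ui$ are the particular ones for which Watanabe \cite{Wa23b} proved the stability of $\imath$canonical bases. The later work on embeddings \cite{BS25} and on roots of unity \cite{SZ26} is carried out in the same setting. Meereboer \cite{Me25} has studied one-dimensional $\Ui$-modules other than the trivial one, for pairs of Hermitian type.

We remove both hypotheses. From now on $(\U,\Ui)$ is a quantum symmetric pair of any symmetrizable Kac--Moody type, and $\vs_i\in\pm q^\BZ$ is any system of parameters as in \cite{BW18}; see \S\ref{sec:par}. For a commutative $\A$-algebra $R$, we let $\OK{R}$ be the ring of regular $\Ui$-invariant $R$-valued linear forms on the modified quantum group (\S\ref{sec:def}). Let $X^+_\imath$ be the set of spherical dominant weights. Our first result is the following.

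\begin{thmintro}[Theorem~\ref{thm:form}]\label{thm:1}
The algebra $\OK{\A}$ is free over $\A$, and $\OK{R}\cong R\otimes_\A\OK{\A}$ for every commutative $\A$-algebra $R$. It has a filtration indexed by $X^+_\imath$ whose layer at $\lambda$ is the dual Weyl module of highest weight $\lambda$.
\end{thmintro}

\subsection{}
The canonical basis of \cite{BS24} is fixed by a bar involution built from the quasi-$K$-matrix. Already in affine type this involution can fail to preserve $\OK{\A}$ (Remark~\ref{rem:affine}). We repair it by a twist which is quadratic in the highest weight. This gives our second result.

\begin{thmintro}[Theorem~\ref{thm:basis}]\label{thm:2}
In every type, $\OK{\A}$ has a canonical basis which is compatible with the filtration and induces the dual canonical basis in each layer. It depends polynomially on the free parameters of $\Ui$.

In finite type, the untwisted involution also defines a canonical basis for all parameters. For the parameters of \cite{BS24}, this is the basis of Bao and Song.
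\end{thmintro}

\subsection{}
Unlike these two results, the theorem on coinvariants does depend on the parameters. It is tied to the \emph{stability conjecture} of Bao and Wang \cite[Remark~6.18]{BW18}, formulated for Kac--Moody types in \cite[\S3.4]{Wa23b}. The conjecture says that, for suitable parameters, the maps in the projective system defining the $\imath$canonical basis of $\Uidot$ are based. Watanabe proved it for irreducible pairs of finite type and real rank one \cite{Wa23a}, and then for pairs all of whose real rank one components are of finite type \cite{Wa23b}. His proof goes through the list of these components, and in general there are infinitely many of them.

Let $\tau$ be the diagram involution of the pair, let $I_\circ$ be the set of white nodes, and let $d_i$ be the symmetrizing integers. Our third result settles both questions.

\begin{thmintro}[Theorems~\ref{thm:coinv} and~\ref{thm:stab}]\label{thm:3}
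The following conditions are equivalent.
\begin{enumerate}
\item $\deg\vs_i>-d_i$ for every $i\in I_\circ$ with $\tau i\ne i$.
\item For every based $\U$-module $M$ which has an $\imath$canonical basis, the kernel of the projection onto the $\Ui$-coinvariants is spanned by a subset of that basis.
\item The $\imath$canonical bases are stable.
\end{enumerate}
Parameters satisfying {\rm(1)} exist for every admissible pair. Hence the stability conjecture holds in all symmetrizable Kac--Moody types.
\end{thmintro}

For example, for the pair of type AIV in $\mathfrak{sl}_{n+1}$, the integer $\deg\vs_1$ can be arbitrary. Theorems~\ref{thm:1} and~\ref{thm:2} apply to all its values, whereas (1) reads $0\le\deg\vs_1\le n-1$.

\subsection{}
Theorem~\ref{thm:3} rests on an estimate at $q=\infty$ for the invariant linear form on a highest weight module (Proposition~\ref{prop:est}), which uses no classification. The reduction of stability to a statement of this kind is due to Watanabe \cite{Wa23a,Wa23b}. He works with invariant vectors; we use linear forms, since in infinite type such vectors lie only in a completion. The last step in the proof of Theorem~\ref{thm:coinv} follows \cite[\S27.2]{Lu94} and \cite{BS24}.

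Theorems~\ref{thm:1} and~\ref{thm:2} do not use stability. Their main input is the $\imath$divided powers of \cite{BW21}. The coordinates in \S\ref{sec:def} are obtained by restricting to a Borel subalgebra; in finite type this restriction is studied in \cite{SZ26}.

As in \cite{BS24}, the additional parameters $\kappa_i$ of \cite{BW21} are zero throughout. We do not treat biinvariant functions.

\section{Preliminaries}

\subsection{Quantum groups}

\subsubsection{Notation}\label{sec:not}
We use the conventions of \cite{Lu94}. Fix a Cartan datum $(I,\cdot)$ and a root datum with linearly independent simple roots $\alpha_i\in X$ and linearly independent simple coroots $h_i\in Y$. Put $(\alpha_i,\alpha_j)=i\cdot j$, $d_i=i\cdot i/2$, $q_i=q^{d_i}$ and $K_i=K_{d_ih_i}$. For $\nu\in X$ we write $\nu_i=\langle h_i,\nu\rangle$. A subset of $X$ is \emph{bounded above} if it lies in finitely many sets of the form $\{\nu\mid\nu\le\Lambda\}$. We write $\deg$ for the degree in $q$ of a rational function, and $\bA$ for the ring of rational functions of degree $\le0$.

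Let $\U$ be the quantum group, $\Udot$ its modified form, and $\AU$ the $\A$-form of $\Udot$. The braid operators $T_i=T''_{i,1}$ act on $\U$ and on integrable modules. Let $u\mapsto u^\sharp$ be the anti-automorphism of $\U$ which exchanges $E_i$ and $F_i$ and fixes every $K_h$.

For $\lambda\in X^+$, let $V(\lambda)$ be the simple module with highest weight vector $v_\lambda$. Let $\RB$ be the canonical basis of $\U^-$ and $\RB(\lambda)=\{b\in\RB\mid bv_\lambda\neq0\}$. By \cite[14.3.2, 14.4.11]{Lu94},
\begin{equation}\label{eq:ann}
\RB\setminus\RB(\lambda)\subset\sum_{i\in I}\sum_{n>\lambda_i}{}_\A\U^-F_i^{(n)}.
\end{equation}
Let $(\,,\,)_\lambda$ be the bilinear form on $V(\lambda)$ with $(v_\lambda,v_\lambda)_\lambda=1$ and $(uv,v')_\lambda=(v,u^\sharp v')_\lambda$. Let $\{b^*\mid b\in\RB(\lambda)\}$ be the basis dual to $\{bv_\lambda\}$. It is bar-invariant, and its $\A$-span ${}_\A\nabla(\lambda)$ is the dual Weyl module. On each weight space, $(\,,\,)_\lambda$ is a power of $q$ times the form for which the canonical basis is almost orthonormal \cite[19.3.3]{Lu94}. Hence, expanding in $q^{-1}$,
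\begin{equation}\label{eq:dual}
b^*\in\sum_{b'\in\RB(\lambda)}\BZ((q^{-1}))\,b'v_\lambda .
\end{equation}

\subsubsection{Based modules}\label{sec:based}
A \emph{based module} $(M,B)$ is an integrable $\U$-module, with finite-dimensional weight spaces and weights bounded above, together with a basis satisfying the axioms of \cite[27.1.2]{Lu94}. Let ${}_\A M$ and $L(M)$ be the spans of $B$ over $\A$ and over $\bA$. The image of $B$ in $L(M)/q^{-1}L(M)$ is a crystal basis. Let $B^{hi}\subset B$ correspond to its highest weight elements. We need three standard facts.

\smallskip
{\it (a) For each $i$ we have $L(M)_\nu=\bigoplus_{k\ge0}F_i^{(k)}\big(L(M)_{\nu+k\alpha_i}\cap\ker E_i\big)$. If $M=V(\lambda)$ and $\nu\ne\lambda$, then $L(M)_\nu$ is spanned by the summands with $k\ge1$, as $i$ runs over $I$.}

{\it (b) There is an isomorphism $M\cong\bigoplus_{b\in B^{hi}}V(\wt b)$ which identifies the crystal lattices and the crystal bases of the two sides.}

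{\it (c) Every $b\in B\setminus B^{hi}$ lies in $\sum_{i\in I,\,n\ge1}F_i^{(n)}{}_\A M$.}
\smallskip

For (a) and (b), see \cite{Ka91}. For (c), choose $i$ such that $b$ is not at the top of its $i$-string in the crystal, and apply \cite[27.1.7, 27.1.8]{Lu94} to the finite-dimensional based $\U_q(\mathfrak{sl}_2)$-module $\bigoplus_kM_{\wt b+k\alpha_i}$. We get $b=F_i^{(n)}b_0$ with $n\geq 1$ and $b_0\in B$, modulo an $\A$-combination of basis elements of the same weight in longer $i$-strings. Descending induction on the length of the string gives (c).

\subsection{Quantum symmetric pairs}

\subsubsection{Parameters}\label{sec:par}
Let $(I_\bullet,\tau)$ be an admissible pair, with $\tau$ extended to $X$ and $Y$ \cite[\S3.1]{BW21}. Thus $I_\bullet$ is of finite type, and $\tau=-\wb$ on $\BZ[I_\bullet]$, where $\wb$ is the longest element for $I_\bullet$. Let $\rho_\bullet$ and $\rho_\bullet^\vee$ be the half sums of the positive roots and coroots of $I_\bullet$. Put
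\[
I_\circ=I\setminus I_\bullet,\quad\theta=-\wb\tau,\quad\breve X=(1-\theta)X,\quad X_\imath=X/\breve X,\quad X^+_\imath=X^+\cap\breve X.
\]
If $\nu\in\breve X$, then $\theta\nu=-\nu$. Hence $\nu_j=0$ for $j\in I_\bullet$, and $\nu_{\tau i}=\nu_i$ for all $i$.

For $i\in I_\circ$, set
\[
\beta_i=\wb\alpha_i-\alpha_i\in\mathbb N[I_\bullet],\qquad\gamma_i=\alpha_i+\wb\alpha_{\tau i}\in\breve X,\qquad n_i=-\langle h_i,2\rho_\bullet+\wb\alpha_{\tau i}\rangle.
\]
We have $\beta_{\tau i}=\tau\beta_i=-\wb\beta_i=\beta_i$. So $\gamma_i=\alpha_i+\alpha_{\tau i}+\beta_i=\gamma_{\tau i}$, and also $n_{\tau i}=n_i$. Call $i$ \emph{split} if $\tau i=i$ and $\beta_i=0$.

A \emph{system of parameters} is a family $\vs_i\in\pm q^\BZ$ $(i\in I_\circ)$ such that
\begin{equation}\label{eq:par}
\vs_i\vs_{\tau i}=(-1)^{\langle2\rho_\bullet^\vee,\alpha_i\rangle}q_i^{n_i},\qquad\qquad\vs_i=\vs_{\tau i}\ \text{ if }\ \langle h_i,\wb\alpha_{\tau i}\rangle=0 .
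\end{equation}
Put $p_i=\deg\vs_i$, so that $p_i+p_{\tau i}=d_in_i$. The first condition of Theorem~\ref{thm:3} is
\begin{equation}\label{eq:St}
p_i>-d_i\quad\text{for all $i\in I_\circ$ with $\tau i\ne i$.}\tag{St}
\end{equation}

\begin{lem}\label{lem:par}
We have $n_i=-2$ if $i$ is split, and $n_i\ge0$ otherwise. There is a system of parameters satisfying \eqref{eq:St}.
\end{lem}

\begin{proof}
Write $\beta=\beta_i$. Since $\wb$ is an isometry and $\wb\rho_\bullet=-\rho_\bullet$, we have $(\beta,\rho_\bullet)=-d_i\langle h_i,2\rho_\bullet\rangle$ and $\frac12(\beta,\beta)=-d_i\langle h_i,\beta\rangle$. If $\beta\ne0$, both numbers are positive multiples of $d_i$. The first claim follows, because
\[
d_in_i=(\beta,\rho_\bullet)+\tfrac12(\beta,\beta)-(\alpha_i,\alpha_{\tau i}).
\]

In an orbit with $\tau i\ne i$, take $\vs_i=1$ and let \eqref{eq:par} determine $\vs_{\tau i}=\pm q_i^{n_i}$. If $\langle h_i,\wb\alpha_{\tau i}\rangle=0$, then $\beta=0$ and $n_i=0$, so that $\vs_{\tau i}=1$ as required.

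If $\tau i=i$, the sign in \eqref{eq:par} is $+$ by admissibility, and we must show that $d_in_i$ is even. Write $\beta=\sum_jb_j\alpha_j$. Then $d_in_i\equiv\sum_{j<k}b_jb_k(\alpha_j,\alpha_k)\pmod 2$. Consider the graph on $\{j\in I_\bullet\mid b_j\text{ odd}\}$ in which $j$ and $k$ are joined when $(\alpha_j,\alpha_k)$ is odd. All its vertices have even valency, because $(\beta,\alpha_j)=-2(\alpha_i,\alpha_j)$ is even. It is a forest, because $I_\bullet$ is of finite type. So it has no edges, and $d_in_i$ is even.
\end{proof}

The algebra $\Ui$ is generated by $E_j,F_j$ $(j\in I_\bullet)$, by the $K_h$ with $\theta h=h$, and by
\[
B_i=F_i+\vs_iT_{\wb}(E_{\tau i})K_i^{-1}\qquad(i\in I_\circ).
\]
It satisfies $\Delta(\Ui)\subset\Ui\otimes\U$ \cite{Ko14}. Its modified form $\Uidot$ has idempotents $1_\zeta$ $(\zeta\in X_\imath)$, and acts on $\Udot$ and on all weight $\U$-modules. The subalgebra $\AUi$ consists of the elements preserving $\AU$. We write $\varepsilon$ for the character by which $\Uidot$ acts on $V(0)$.

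In Section~\ref{sec:coord} we shall also use \emph{generic parameters}. These are obtained by replacing each $\vs_i$ with $\tau i\ne i$ by an indeterminate $t_i$, subject only to $t_i=t_{\tau i}$ when $\langle h_i,\wb\alpha_{\tau i}\rangle=0$. The $t_i$ are bar-invariant and have degree $p_i=0$. We put $\BS=\BZ[t_i]$ in the generic case and $\BS=\BZ$ otherwise. In both cases $\A$ then stands for $\BS[q,q^{-1}]$, and $\BF$ for its fraction field. The next two subsections and Lemma~\ref{lem:rec} apply to both kinds of parameters.

\subsubsection{Divided powers}
By \cite[\S5]{BW21}, for $i\in I$, $n\ge1$ and $\nu\in X$ there is $y\in\AUi$ such that
\begin{equation}\label{eq:div}
y1_\nu\in F_i^{(n)}1_\nu+\sum_{a<n}F_i^{(a)}\,{}_\A\U^+1_\nu .
\end{equation}
This remains true for generic parameters. Indeed, for $\tau i=i$ the element $y$ involves only the parameter $\vs_i$, which is unchanged. For $i\in I_\circ$ with $\tau i\ne i$, the two summands of $B_i$ commute up to a factor $q_i^2$, and $B_i^n/[n]_i^!$ works by the quantum binomial formula.

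\begin{lem}\label{lem:gen}
Let $N$ be a unital $\AU$-module with weights bounded above. Suppose that $N$ is spanned by weight vectors $m_a$ together with $\sum_{i,\,n\ge1}F_i^{(n)}N$. Then the $m_a$ generate $N$ over $\AUi$. The same holds if vectors of higher weight are added to each $m_a$.
\end{lem}

\begin{proof}
Use descending induction on the weight. Let $m$ have weight $\nu+n\alpha_i$ with $n\geq1$. By \eqref{eq:div}, $F_i^{(n)}m$ differs from an element of $\AUi m$ by vectors of weights $>\nu$.
\end{proof}

In particular, the $\A$-forms of $V(\lambda)$ and of the Verma module are generated over $\AUi$ by their highest weight vectors.

\subsubsection{Spherical forms}
A linear form $f$ on a weight $\U$-module $M$ is \emph{invariant} if $f(ym)=\varepsilon(y)f(m)$ for all $y\in\Uidot$ and $m\in M$. This means that $f$ vanishes on $M_\nu$ for $\nu\notin\breve X$, and that $fE_j=fF_j=fB_i=0$ for $j\in I_\bullet$ and $i\in I_\circ$. Here and below, $fu$ denotes the form $m\mapsto f(um)$. We recall the following known fact with its proof; cf.\ \cite[\S3.3]{Wa23b}.

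\begin{lem}\label{lem:sph}
For $\lambda\in X^+_\imath$ there is an invariant form $f^\lambda$ on $V(\lambda)$ with $f^\lambda(v_\lambda)=1$. It spans the space of invariant forms, and $f^\lambda({}_\A V(\lambda))\subset\A$. For $\lambda\in X^+\setminus X^+_\imath$ there is no nonzero invariant form.
\end{lem}

\begin{proof}
All claims except existence follow from Lemma~\ref{lem:gen}. By \cite[Proposition~6.2]{Ko14}, the Verma module of highest weight $\lambda\in\breve X$ is isomorphic to $\Uidot1_0/\sum_{j\in I_\bullet}\Uidot E_j1_0$; see also \cite[\S3.3]{Wa23b}. So $\varepsilon$ induces an invariant form $f$ on it. By Lemma~\ref{lem:gen}, applied to Verma submodules, $f$ descends to $V(\lambda)$ once it kills each $F_i^{\lambda_i+1}v_\lambda$. If $i$ is black or non-split, the weight of this vector is not in $\breve X$. If $i$ is split, then $\lambda_i$ is even, and $fB_i=0$ gives $f(F_i^kv_\lambda)=0$ for all odd $k$.
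\end{proof}

\subsubsection{$\imath$Canonical bases}\label{sec:icb}
Let the parameters satisfy \eqref{eq:par}. Then $\Ui$ has a bar involution $\psi_\imath$ fixing $B_i,E_j,F_j$, with no restriction on the Cartan matrix \cite{Ko22}. A based module $(M,B)$ has the compatible involution $\psi_\imath(m)=\Upsilon\overline m$. Here $\Upsilon=1+\sum_{\mu>0}\Upsilon_\mu$ is the quasi-$K$-matrix, with $\Upsilon_\mu\in\U^+_\mu$ and $\Upsilon_\mu=0$ for $\mu\notin\breve X$.

We say that $M$ \emph{has an $\imath$canonical basis} if $\psi_\imath$ preserves ${}_\A M$. In that case \cite[Theorem~6.12]{BW21}, for each $b\in B$ there is a unique $\psi_\imath$-invariant vector
\[
b^\imath\in b+\sum_{\wt b'>\wt b}q^{-1}\BZ[q^{-1}]\,b'.
\]
It is homogeneous for the $X_\imath$-grading. All tensor products of modules $V(\lambda)$, and their based submodules, have $\imath$canonical bases \cite[\S6]{BW21}. In finite type all based modules do, because $\Upsilon_\mu\in{}_\A\U^+$ \cite[Theorem~5.3]{BW18}.

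\section{Based coinvariants and stability}

\subsection{Spherical forms at $q=\infty$}
Let $M$ be a based module. For a linear form $\varphi$ supported on one weight space of $M$, put $\deg\varphi=\max\{\deg\varphi(x)\mid x\in L(M)\}$, with $\deg0=-\infty$.

\begin{lem}\label{lem:sl2}
Let $\varphi$ be supported on $M_\nu$, and let $i\in I$.
\begin{enumerate}
\item $\deg(\varphi E_i)\le d_i\nu_i+\max\{\deg(\varphi F_i),\ \deg\varphi-d_i\}$.
\item If $\varphi F_i=0$ and $a=\nu_i\ge0$, then $\varphi T_i^{-1}=(-q_i)^{-a}\varphi E_i^{(a)}$ and $\deg(\varphi E_i^{(a)})=\deg\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
We use \S\ref{sec:based}(a). Let $k\ge0$ and $x\in L(M)_{\nu+k\alpha_i}\cap\ker E_i$.

(1) Suppose $F_i^{(k+1)}x\ne0$. Then $\nu_i+k\ge1$ and $\varphi E_i(F_i^{(k+1)}x)=[\nu_i+k]_i\,\varphi(F_i^{(k)}x)$. For $k=0$, this has degree at most $d_i(\nu_i-1)+\deg\varphi$. For $k\ge1$, it equals $[\nu_i+k]_i[k]_i^{-1}\,\varphi F_i(F_i^{(k-1)}x)$, which has degree at most $d_i\nu_i+\deg(\varphi F_i)$. The remaining summand of $L(M)_{\nu-\alpha_i}$ is killed by $E_i$.

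(2) The vectors $F_i^{(a+k)}x$ span $L(M)_{s_i\nu}$. For $k\ge1$, both $T_i^{-1}$ and $E_i^{(a)}$ send them into $F_iM$, where $\varphi$ vanishes. For $k=0$, we have $E_i^{(a)}F_i^{(a)}x=x$ and $T_ix=(-q_i)^aF_i^{(a)}x$ by \cite[5.2.2]{Lu94}. Both claims follow.
\end{proof}

Fix $\lambda\in X^+_\imath$, and write $f=f^\lambda$. Let $f_\nu$ be the component of $f$ supported on $V(\lambda)_\nu$.

\begin{lem}\label{lem:rec}
For $i\in I_\circ$ there is a monomial $Z_i$ in the $E_j^{(a)}$, $j\in I_\bullet$, such that for all $\nu\in\breve X$ and $\nu'=\nu+\gamma_i$,
\begin{equation}\label{eq:rec}
f_\nu F_i=\pm\,\vs_i\,q_i^{-n_i-\nu'_i}\,f_{\nu'}E_{\tau i}Z_i,\qquad\deg(f_{\nu'}E_{\tau i}Z_i)=\deg(f_{\nu'}E_{\tau i}).
\end{equation}
\end{lem}

\begin{proof}
Since $fE_j=fF_j=0$ for $j\in I_\bullet$, we have $fT_{\wb}=f$. So $fB_i=0$ gives
\[
f_\nu F_i=-\vs_i\,q_i^{-\nu_i-2}\,f_{\nu'}E_{\tau i}T_{\wb}^{-1}.
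\]
Write $T_{\wb}^{-1}=T_{j_1}^{-1}\cdots T_{j_l}^{-1}$ for a reduced expression of $\wb$. Put $\varphi_0=f_{\nu'}E_{\tau i}$ and $\varphi_k=\varphi_{k-1}T_{j_k}^{-1}$.

We have $\varphi_0F_j=0$ for all $j\in I_\bullet$. The element $T_{j_1}^{-1}\cdots T_{j_{k-1}}^{-1}(F_{j_k})$ is a polynomial without constant term in these $F_j$ \cite[40.1.2]{Lu94}. Hence $\varphi_{k-1}F_{j_k}=0$. The form $\varphi_{k-1}$ is supported on a weight whose pairing with $h_{j_k}$ is
\[
a_k=\langle s_{j_1}\cdots s_{j_{k-1}}h_{j_k},\,-\alpha_{\tau i}\rangle\ge0 .
\]
Moreover $\sum_kd_{j_k}a_k=-d_i\langle h_i,2\rho_\bullet\rangle$. Put $Z_i=E_{j_1}^{(a_1)}\cdots E_{j_l}^{(a_l)}$. Applying Lemma~\ref{lem:sl2}(2) $l$ times gives $\varphi_l=\pm q_i^{\langle h_i,2\rho_\bullet\rangle}\varphi_0Z_i$ and $\deg(\varphi_0Z_i)=\deg\varphi_0$. Finally, $-\nu_i-2+\langle h_i,2\rho_\bullet\rangle=-n_i-\nu_i'$.
\end{proof}

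In the rest of this section the parameters satisfy \eqref{eq:par}.

\begin{prop}\label{prop:est}
\begin{enumerate}
\item If \eqref{eq:St} holds, then $\deg f_\nu<0$ for all $\nu\ne\lambda$.
\item Suppose that $i\in I_\circ$, $\tau i\ne i$, $p_{\tau i}\le-d_i$ and $\lambda_i>0$. Then $\deg f_{\lambda-\gamma_i}\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $i\in I_\circ$ and $\nu\in\breve X$, put $e_i(\nu)=\deg(f_\nu F_i)$ and $\nu'=\nu+\gamma_i$. Since $p_i-d_in_i=-p_{\tau i}$, Lemma~\ref{lem:rec} gives
\begin{equation}\label{eq:e}
e_i(\nu)=-p_{\tau i}-d_i\nu_i'+\deg(f_{\nu'}E_{\tau i}).
\end{equation}
We prove (1) together with the following claim, by descending induction on $\nu\in\breve X$. Both are clear unless $\nu<\lambda$.

\smallskip
{\it (a) If $i\in I_\circ$ is not split, then $e_i(\nu)\le-d_i+\max\{0,-p_{\tau i}\}$.}
\smallskip

By induction, $\deg f_{\nu'}\le0$ and $e_{\tau i}(\nu')\le-d_i+\max\{0,-p_i\}$. Apply Lemma~\ref{lem:sl2}(1) to $f_{\nu'}$ and $\tau i$, and recall that $\nu'_{\tau i}=\nu'_i$. Then \eqref{eq:e} gives
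\begin{align*}
e_i(\nu)&\le-p_{\tau i}+\max\{e_{\tau i}(\nu'),-d_i\}\\
&\le-p_{\tau i}-d_i+\max\{0,-p_i\}=-d_i+\max\{-p_{\tau i},-d_in_i\}.
\end{align*}
As $n_i\ge0$ by Lemma~\ref{lem:par}, this proves (a). The bound in (a) is negative. This is \eqref{eq:St} when $\tau i\ne i$, and it follows from $2p_i=d_in_i\ge0$ when $\tau i=i$.

By \S\ref{sec:based}(a), it remains to show that $\deg f(F_i^{(k)}x)<0$ whenever $k\ge1$, $E_ix=0$, $x\in L(V(\lambda))_{\nu+k\alpha_i}$ and $F_i^{(k)}x\ne0$. For $i\in I_\bullet$ the value is zero. For non-split $i\in I_\circ$ it equals $[k]_i^{-1}f_\nu F_i(F_i^{(k-1)}x)$, whose degree is at most $e_i(\nu)<0$. For split $i$ we have $B_i=F_i\pm q_i^{-1}E_iK_i^{-1}$. The equation $f(B_iF_i^{(k-1)}x)=0$ shows that the value is zero for $k=1$, and that for $k\ge2$
\[
f(F_i^{(k)}x)=\mp\,q_i^{-\nu_i-3}\,\frac{[\nu_i+k+2]_i}{[k]_i}\,f(F_i^{(k-2)}x).
\]
The coefficient has degree $-d_i$, and $\deg f(F_i^{(k-2)}x)\le0$ by induction. This proves (1).

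For (2), take $\nu=\lambda-\gamma_i$. Then $\deg(f_\lambda E_{\tau i})=d_i(\lambda_i-1)$, so \eqref{eq:e} gives $e_i(\nu)=-p_{\tau i}-d_i\ge0$. The weight space of weight $\nu+\alpha_i=\lambda-\alpha_{\tau i}-\beta_i$ is killed by $E_i$. So $F_i$ maps its crystal lattice into $L(V(\lambda))$, and $\deg f_\nu\ge e_i(\nu)\geq 0$.
\end{proof}

Weights $\lambda$ as in (2) always exist. Indeed, for $\nu\in X^+$, the weight $\xi=\nu+\wb\tau\nu$ lies in $X^+_\imath$, and $\xi_i\ge\nu_i$ for $i\in I_\circ$.

\subsection{Coinvariants}
For a based module $(M,B)$, let $M_+$ be the span of the vectors $ym-\varepsilon(y)m$ with $y\in\Uidot$ and $m\in M$. Put $B_*=\{b\in B^{hi}\mid\wt b\in X^+_\imath\}$.

\begin{thm}\label{thm:coinv}
Assume \eqref{eq:St}, and let $(M,B)$ have an $\imath$canonical basis. Then $M_+$ has the basis $\{b^\imath\mid b\notin B_*\}$. Hence $M/M_+$ is a based $\Ui$-module, with basis the image of $\{b^\imath\mid b\in B_*\}$.

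If \eqref{eq:St} fails, there is $\lambda\in X^+_\imath$ such that $V(\lambda)_+$ is not spanned by $\imath$canonical basis elements.
\end{thm}

\begin{proof}
Let $\pi:M\to M/M_+$ be the projection. By \S\ref{sec:based}(b) and Lemma~\ref{lem:sph}, we may identify $\pi$ with the direct sum of the forms $f^{\wt b}$, $b\in B_*$. Proposition~\ref{prop:est}(1) then gives the following.

\smallskip
{\it (a) Put $L_*=\pi(L(M))$. The images of the $b^\imath$ with $b\in B_*$ form a basis of $L_*/q^{-1}L_*$. For $b\notin B_*$ we have $\pi(b^\imath)\in q^{-1}L_*$.}
\smallskip

By \S\ref{sec:based}(c) and Lemma~\ref{lem:gen}, ${}_\A M$ is generated over $\AUi$ by the $b^\imath$ with $b\in B^{hi}$. For $b\in B^{hi}\setminus B_*$, the vector $b^\imath$ has nonzero degree in $X_\imath$, so $\pi(b^\imath)=0$. This gives the following.

\smallskip
{\it (b) The $\A$-module $\pi({}_\A M)$ is spanned by the $\pi(b^\imath)$ with $b\in B_*$.}
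\smallskip

Let $b\notin B_*$, and write $\pi(b^\imath)=\sum_{b'\in B_*}c_{b'}\pi(b'^\imath)$. The coefficients are unique and of negative degree by (a). They lie in $\A$ by (b). They are bar-invariant because $\psi_\imath(M_+)=M_+$. Hence they vanish, and the first assertion follows.

Conversely, suppose that $V(\lambda)_+=\ker f^\lambda$ is spanned by $\imath$canonical basis elements. Then $f^\lambda$ kills all of them except $v_\lambda$. Each canonical basis element $b$ is congruent to $b^\imath$ modulo $q^{-1}L(V(\lambda))$, so $\deg f^\lambda_\nu<0$ for all $\nu\ne\lambda$. Now apply Proposition~\ref{prop:est}(2).
\end{proof}

\subsection{Stability}
For $\lambda,\mu\in X^+$, let $v_{\lambda,\mu}=v_{\wb\lambda}\otimes v_\mu$, where $v_{\wb\lambda}\in V(\lambda)$ is the canonical basis element of weight $\wb\lambda$. The submodule $V^\imath(\lambda,\mu)=\U v_{\lambda,\mu}$ of $V(\lambda)\otimes V(\mu)$ is based \cite[Theorem~2.2]{BW21}. By \cite[Proposition~7.1]{BW21}, for $\nu\in X^+$ there is a unique homomorphism of $\Ui$-modules
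\[
\pi_{\lambda,\mu;\nu}:V^\imath(\lambda+\tau\nu,\mu+\nu)\longrightarrow V^\imath(\lambda,\mu),\qquad v_{\lambda+\tau\nu,\mu+\nu}\mapsto v_{\lambda,\mu}.
\]
It is \emph{based} if it sends each $\imath$canonical basis element to an $\imath$canonical basis element or to zero, and its kernel is spanned by such elements. The $\imath$canonical bases are \emph{stable} if all these maps are based. An equivalent condition is that all the maps $\Uidot\to V^\imath(\lambda,\mu)$, $y\mapsto yv_{\lambda,\mu}$, are based \cite[\S3.4]{Wa23b}.

\begin{thm}\label{thm:stab}
The $\imath$canonical bases are stable if and only if \eqref{eq:St} holds.
\end{thm}

\begin{proof}
Write $\pi:M'\to M$ for $\pi_{\lambda,\mu;\nu}$, and $v',v$ for the two generators. Put $\xi=\nu+\wb\tau\nu=\wt v'-\wt v$. Let $\U_\bullet$ be generated by $E_j,F_j,K_j^{\pm1}$ $(j\in I_\bullet)$, and put $N=\U_\bullet v$ and $N'=\U_\bullet v'$.

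The space $N=\U_\bullet v_\lambda\otimes\U_\bullet v_\mu$ is the sum of the weight spaces of $V(\lambda)\otimes V(\mu)$ with weights in $\lambda+\mu-\mathbb N[I_\bullet]$. So it is spanned by canonical basis elements, and it is killed by the $E_i$ with $i\in I_\circ$. As a based $\U_\bullet$-module, it is the tensor product of a lowest weight module and a highest weight module. The same holds for $N'$. By \cite[\S\S25.1--25.2]{Lu94}, ${}_\A N'$ is generated by $v'$ under the divided powers of $E_j,F_j$ $(j\in I_\bullet)$, and there is a based $\U_\bullet$-homomorphism $t:N'\to N$ with $t(v')=v$.

By \S\ref{sec:based}(b), we can write $M'=\bigoplus_a\U v_a$ compatibly with crystal bases, with highest weight vectors $v_a$. They lie in $N'$, because $M'=\U^-N'$.

\smallskip
{\it (a) The map $\pi$ preserves $\A$-forms and commutes with $\psi_\imath$.}
\smallskip

By \S\ref{sec:based}(c) and Lemma~\ref{lem:gen}, ${}_\A M'=\AUi\,{}_\A N'=\AUi v'$. The vectors $v$ and $v'$ are $\psi_\imath$-invariant, because $\BZ[I_\bullet]\cap\breve X=0$. This gives (a).

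\smallskip
{\it (b) Assume \eqref{eq:St}. Then $\pi(L(M'))\subset L(M)$. Modulo $q^{-1}$, the map $\pi$ sends each basis element to a basis element or to zero, and it is injective on those not sent to zero.}
\smallskip

Each $v_\xi\otimes t(v_a)$ is zero or is a highest weight vector of the same weight as $v_a$. So there is a $\U$-homomorphism $\chi:M'\to V(\xi)\otimes M$ with $\chi(x)=v_\xi\otimes t(x)$ for $x\in N'$. Since $t$ is based, the $\chi(v_a)$ lie in the crystal lattice, and their nonzero residues are distinct highest weight elements of the crystal. Since $\chi$ commutes with the Kashiwara operators, it has the properties listed in (b). So does $f^\xi\otimes1:V(\xi)\otimes M\to M$, by Proposition~\ref{prop:est}(1). The latter map is $\Ui$-linear, because $\Delta(\Ui)\subset\Ui\otimes\U$. The composite $(f^\xi\otimes1)\chi$ sends $v'$ to $v$, so it equals $\pi$. This proves (b).

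Assume \eqref{eq:St}. By (a) and (b), each $\pi(b^\imath)$ is a $\psi_\imath$-invariant element of ${}_\A M\cap L(M)$. It is therefore a $\BZ$-combination of the $\imath$canonical basis, determined by its residue modulo $q^{-1}$. Hence $\pi$ is based by (b).

Conversely, suppose that $\tau i\ne i$ and $p_{\tau i}\le-d_i$. Take $\lambda=\mu=0$ and $\nu_i>0$, and suppose that $\pi:M'\to V(0)$ is based. Then $\pi$ kills every $\imath$canonical basis element except $v'$. So $\pi$ has degree $0$ on the weight $\xi$, and negative degree on all other weights.

The only weight of $N'$ in $\breve X$ is $\xi$. By Lemma~\ref{lem:sph}, $\pi$ equals $\pi(v_a)f^\xi$ on $\U v_a$ if $\wt v_a=\xi$, and it vanishes on the other summands. Hence $\deg\pi(v_a)=0$ for some $v_a$ of weight $\xi$, and so $\deg f^\xi_\eta<0$ for all $\eta\ne\xi$. This contradicts Proposition~\ref{prop:est}(2).
\end{proof}

Theorem~\ref{thm:3} follows from Theorems~\ref{thm:coinv} and~\ref{thm:stab} and Lemma~\ref{lem:par}.

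\section{Coordinate rings}\label{sec:coord}

In this section the parameters either satisfy \eqref{eq:par} or are generic. We do not assume \eqref{eq:St}.

\subsection{Invariant regular forms}\label{sec:def}
Let $R$ be any $\A$-module. The algebra $\AU$ acts on $\A$-linear maps $\phi:\AU\to R$ by $(x\phi)(u)=\phi(ux)$. Let $\OK{R}$ be the set of maps $\phi$ such that
\begin{itemize}
\item[(O1)] $\phi(yu)=\varepsilon(y)\phi(u)$ for all $y\in\AUi$ and $u\in\AU$;
\item[(O2)] $\phi$ lies in a unital integrable $\AU$-submodule whose weights are bounded above.
\end{itemize}
This is a $\AU$-module. In finite type, (O2) says for $R=\BF$ that $\phi$ is a matrix coefficient of a finite-dimensional module. So $\OK{\BF}$ and $\OK{\A}$ are then the objects of \cite{BS24}.

For $\lambda\in X^+_\imath$ and $b\in\RB(\lambda)$, define the \emph{coordinate}
\[
\ell_{\lambda,b}(\phi)=\phi(1_\lambda b^\sharp)\in R.
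\]
It depends only on the component of $\phi$ of weight $\wt(bv_\lambda)$. By (O2), each $\phi$ has only finitely many nonzero coordinates.

\begin{lem}\label{lem:coord}
If all coordinates of $\phi\in\OK{R}$ vanish, then $\phi=0$.
\end{lem}

\begin{proof}
Suppose that $\phi\ne0$. We may assume that $\phi$ is a weight vector. Let $\lambda$ be a maximal weight of $N=\AU\phi$. The set of weights of $N$ is stable under the Weyl group \cite[\S41.2]{Lu94}, so $\lambda\in X^+$. By the triangular decomposition, $N_\lambda=1_\lambda\,{}_\A\U^+\phi$. Choose $b\in\RB$ with $\phi'=1_\lambda b^\sharp\phi\ne0$.

For $n>\lambda_i$ we have $s_i(\lambda-n\alpha_i)>\lambda$, and so $N_{\lambda-n\alpha_i}=0$. By \eqref{eq:ann}, this forces $b\in\RB(\lambda)$.

The form $\phi'$ has weight $\lambda$ and is killed by all $E_i^{(n)}$ with $n\ge1$. So it factors through the $\A$-form of the Verma module, viewed as a quotient of $\AU1_\lambda$. By Lemma~\ref{lem:gen} and (O1), it is determined by $\phi'(1_\lambda)$, and this value is zero unless $\lambda\in\breve X$. Hence $\lambda\in X^+_\imath$ and $\ell_{\lambda,b}(\phi)=\phi'(1_\lambda)\ne0$.
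\end{proof}

\subsection{The integral form and its filtration}
For $\lambda\in X^+_\imath$ and $v\in V(\lambda)$, define $c_v\in\OK{\BF}$ by $c_v(u)=f^\lambda(uv)$. For $b,b'\in\RB(\lambda)$ we have
\[
\ell_{\lambda,b'}(c_{b^*})=(b'v_\lambda,b^*)_\lambda=\delta_{b,b'}.
\]
Moreover $\ell_{\lambda',b'}(c_v)=0$ unless $\wt v\le\lambda'\le\lambda$. Since intervals in $X$ are finite, this unitriangular system can be inverted. Together with Lemma~\ref{lem:coord}, this shows that
\begin{equation}\label{eq:PW}
c:\bigoplus_{\lambda\in X^+_\imath}V(\lambda)\longrightarrow\OK{\BF}
\end{equation}
is an isomorphism of $\U$-modules. It also shows that there are unique elements
\begin{equation}\label{eq:m}
m_{\lambda,b}\in c_{b^*}+\sum_{\lambda'<\lambda}c\big(V(\lambda')_{\wt b^*}\big)\qquad\text{with}\qquad\ell_{\lambda',b'}(m_{\lambda,b})=\delta_{(\lambda,b),(\lambda',b')}.
\end{equation}

Linear forms are multiplied by means of the coproduct \cite[23.1.5]{Lu94}. The product $c_vc_{v'}$ is the form $u\mapsto(f^\lambda\otimes f^{\lambda'})(u(v\otimes v'))$. It satisfies (O2), because $V(\lambda)\otimes V(\lambda')$ is integrable with weights bounded above. It satisfies (O1), because $\Delta(\Ui)\subset\Ui\otimes\U$. So $\OK{\BF}$ is an algebra with unit $c_{v_0}$. The coproduct preserves $\A$-forms, so $\OK{\A}$ is a subalgebra.

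\begin{thm}\label{thm:form}
\begin{enumerate}
\item The $m_{\lambda,b}$, for $\lambda\in X^+_\imath$ and $b\in\RB(\lambda)$, form an $\A$-basis of $\OK{\A}$.
\item For every $\A$-module $R$, the natural map $R\otimes_\A\OK{\A}\to\OK{R}$ is bijective. It is an isomorphism of algebras if $R$ is a commutative $\A$-algebra.
\item Let $\OK{R}_{\le\lambda}$ and $\OK{R}_{<\lambda}$ be spanned by the $r\otimes m_{\lambda',b}$ with $\lambda'\le\lambda$ and with $\lambda'<\lambda$, respectively. They are $\AU$-submodules, and for $\lambda\in X^+_\imath$,
\[
\OK{R}_{\le\lambda}\big/\OK{R}_{<\lambda}\cong R\otimes_\A{}_\A\nabla(\lambda).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Compose $m_{\lambda,b}$ with the projection $\BF\to\BF/\A$. The result is an element of $\OK{\BF/\A}$ whose coordinates all vanish. By Lemma~\ref{lem:coord} it is zero, so $m_{\lambda,b}\in\OK{\A}$.

For any $R$ and any $\phi\in\OK{R}$, Lemma~\ref{lem:coord} now gives $\phi=\sum\ell_{\lambda,b}(\phi)\,m_{\lambda,b}$. This expression is unique by \eqref{eq:m}. Parts (1) and (2) follow.

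By \eqref{eq:m}, $\OK{\A}_{\le\lambda}$ is the intersection of $\OK{\A}$ with $\bigoplus_{\lambda'\le\lambda}c(V(\lambda'))$, and similarly for $<\lambda$. So both are submodules. The projection onto $V(\lambda)$ sends $m_{\lambda,b}$ to $b^*$, and so identifies the quotient with ${}_\A\nabla(\lambda)$. This proves (3) for $R=\A$. All these modules are spanned by parts of a basis, so the general case follows by base change.
\end{proof}

Specializing generic parameters $t_i\mapsto\vs_i$ sends $m_{\lambda,b}$ to a form which satisfies (O2), is invariant for the specialized algebra $\Ui$, and has the same coordinates. It is therefore the element $m_{\lambda,b}$ for the parameters $\vs_i$. Thus the ring $\OK{\A}$ for any system of parameters is a specialization of the generic one.

\subsection{Canonical bases}
Let $g:X^+_\imath\to\BZ$ be a function, and put $e_{\lambda,b}=q^{g(\lambda)}c_{b^*}$. By \eqref{eq:PW}, these elements form a basis of $\OK{\BF}$. Let $L_g$ be their $\bA$-span, and let $\Psi_g$ be the anti-linear involution fixing them. Thus $\Psi_g(c_v)=q^{2g(\lambda)}c_{\overline v}$ for $v\in V(\lambda)$. The next lemma is a form of the usual Kazhdan--Lusztig argument.

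\begin{lem}\label{lem:KL}
Suppose that $\Psi_g$ preserves $\OK{\A}$. Then for each $(\lambda,b)$ there is a unique $\Psi_g$-invariant element $C_{\lambda,b}\in\OK{\A}$ with $C_{\lambda,b}\in e_{\lambda,b}+q^{-1}L_g$. It lies in $q^{g(\lambda)}m_{\lambda,b}+\OK{\A}_{<\lambda}$. In particular, these elements form an $\A$-basis of $\OK{\A}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:sph} and \eqref{eq:dual}, the coordinates of each $c_{b^*}$ lie in the ring $\BS((q^{-1}))$. Hence so do the coefficients of $m_{\lambda,b}$ in the basis $\{e_{\lambda',b'}\}$.

Fix the weight $\mu$ of $b^*$. We construct $C_{\lambda,b}$ of weight $\mu$ by induction on $\lambda\ge\mu$. We can write
\[
x=q^{g(\lambda)}m_{\lambda,b}=e_{\lambda,b}+\sum_{\lambda'<\lambda,\ b'}a_{\lambda',b'}\,C_{\lambda',b'},\qquad a_{\lambda',b'}\in\BF\cap\BS((q^{-1})).
\]
After subtracting from $x$ an $\A$-combination of the $C_{\lambda',b'}$, we may assume that each $a_{\lambda',b'}$ has negative degree. Since $\Psi_gx-x\in\OK{\A}$, each $\overline{a_{\lambda',b'}}-a_{\lambda',b'}$ lies in $\A$. It changes sign under the bar involution, so it equals $z_{\lambda',b'}-\overline{z_{\lambda',b'}}$ for some $z_{\lambda',b'}\in q^{-1}\BS[q^{-1}]$. Then $C_{\lambda,b}=x+\sum z_{\lambda',b'}C_{\lambda',b'}$ has the required properties.

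The difference of two solutions is a combination of the $C_{\lambda',b'}$ whose coefficients lie in $\A$, are bar-invariant, and have negative degree. So it is zero.
\end{proof}

For generic parameters, choose a function $g:\breve X\to\BZ$ such that
\begin{equation}\label{eq:g}
g(\nu)-g(\nu-\gamma_i)=d_i(\nu_i+n_i)-p_i\qquad(\nu\in\breve X,\ i\in I_\circ).
\end{equation}
Such a function exists. The right side is the same for $i$ and $\tau i$, and the $\gamma_i$ for different $\tau$-orbits are linearly independent. The equations for $i$ and $k$ are compatible because $(\alpha_i,\gamma_k)=\frac12(\gamma_i,\gamma_k)$ is symmetric in $i$ and $k$. The function $g$ is unique up to a constant on each coset of $\Gamma=\sum_i\BZ\gamma_i$.

\begin{thm}\label{thm:basis}
\begin{enumerate}
\item Let the type be arbitrary, let the parameters be generic, and let $g$ satisfy \eqref{eq:g}. Then $\Psi_g$ preserves $\OK{\A}$. The basis $\{q^{-g(\lambda)}C_{\lambda,b}\}$ does not depend on the choice of $g$. It specializes to a basis of $\OK{\A}$ for every system of parameters.
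\item Let the type be finite, and let the parameters satisfy \eqref{eq:par}. Then $\Psi_0$ preserves $\OK{\A}$. For the parameters of \cite{BS24}, the resulting basis $\{C_{\lambda,b}\}$ is the canonical basis constructed there.
\end{enumerate}
In both cases the basis is compatible with the filtration, and it induces the basis $\{b^*\}$ in each layer.
\end{thm}

\begin{proof}
(1) Fix $\lambda\in X^+_\imath$. Let $\tilde f$ be the form on $V(\lambda)$ with components $\tilde f_\nu=q^{g(\lambda)-g(\nu)}f^\lambda_\nu$ for $\nu\in\breve X$. By \eqref{eq:rec} and \eqref{eq:g},
\[
\tilde f_\nu F_i=\pm\,\vs_iq^{-p_i}\,\tilde f_{\nu+\gamma_i}E_{\tau i}Z_i\quad(i\in I_\circ),\qquad\tilde f_\nu F_j=0\quad(j\in I_\bullet).
\]
The scalar $\vs_iq^{-p_i}$ and the elements $F_i$, $E_{\tau i}$, $Z_i$ are all bar-invariant. Descending induction on the weight gives $\tilde f(\overline v)=\overline{\tilde f(v)}$ for all $v\in V(\lambda)$. Therefore, for $\phi=c_v$ and $u\in\Udot$,
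\[
(\Psi_g\phi)(1_\nu u)=q^{2g(\nu)}\,\overline{\phi(1_\nu\overline u)}\qquad(\nu\in\breve X).
\]
This formula does not involve $\lambda$, so it holds for all $\phi\in\OK{\BF}$. It shows that $\Psi_g$ preserves $\OK{\A}$, and Lemma~\ref{lem:KL} applies.

The same induction shows that $f^\lambda$ is supported on $\lambda+\Gamma$. So $\OK{\A}$ is a direct sum of parts indexed by the cosets of $\Gamma$. Changing $g$ multiplies the $C_{\lambda,b}$ in each part by the same power of $q$ as the $e_{\lambda,b}$. This proves independence of $g$. The claim about specialization follows from the remark after Theorem~\ref{thm:form}.

(2) The form $v\mapsto\overline{f^\lambda(\psi_\imath v)}$ is invariant and takes the value $1$ at $v_\lambda$, so it equals $f^\lambda$. Hence $f^\lambda(\overline v)=\overline{f^\lambda(\Upsilon v)}$. It follows that
\[
(\Psi_0\phi)(u)=\overline{\phi(\Upsilon\overline u)}\qquad(\phi\in\OK{\BF},\ u\in\Udot).
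\]
In finite type $\Upsilon$ is integral (\S\ref{sec:icb}), so $\Psi_0$ preserves $\OK{\A}$.

Now take the parameters of \cite{BS24}. By \cite[\S4.3]{BS24}, the basis dual to theirs makes the dual space of $\OK{\BF}_{\le\lambda}$ a based right $\U$-module. Its layers are the modules $V(\lambda')$, for $\lambda'\in X_\imath^+$ with $\lambda'\le\lambda$, twisted by $\sharp$. Each occurs once, with highest basis vector the image of $1_{\lambda'}$.

In a multiplicity-free based module, the bar involution and the crystal basis are the direct sums of those of the simple summands. Since $c_{v_{\lambda'}}(1_{\lambda'})=1$, the element of their basis indexed by $(\lambda',b)$ is $\Psi_0$-invariant and congruent to $c_{b^*}$ modulo $q^{-1}L_0$. By the uniqueness in Lemma~\ref{lem:KL}, it equals $C_{\lambda',b}$.

The last assertion of the theorem follows from Lemma~\ref{lem:KL} and \eqref{eq:m}.
\end{proof}

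We do not claim that the bases in (1) and (2) agree in finite type. The construction in (1) is modelled on Kashiwara's global basis of the quantum coordinate ring of a Kac--Moody group \cite{Ka93}. For a pair of diagonal type and $t_i=-1$, the form $\tilde f$ is the pairing $(\,,\,)_\lambda$ used there.

\begin{rem}\label{rem:affine}
Part (2) is false in infinite type, even under \eqref{eq:St}. Take type $A_1^{(1)}$ with $I=\{0,1\}$, $I_\bullet=\emptyset$, $\tau0=1$ and $\vs_0=\vs_1=q$. Put $\delta=\alpha_0+\alpha_1$, and let $\lambda=\omega+\tau\omega$ with $\omega_0=1$ and $\omega_1=0$. Both $\lambda$ and $\lambda-\delta$ lie in $X^+_\imath$.

The space $V(\lambda)_{\lambda-\delta}$ has the canonical basis $F_0F_1v_\lambda$, $F_1F_0v_\lambda$. Its Gram matrix is $\left(\begin{smallmatrix}[3]&1\\1&[3]\end{smallmatrix}\right)$, and $f^\lambda$ takes the value $-q^{-2}$ on both vectors. For $b=F_0F_1$ we get $f^\lambda(b^*)=-q^{-2}[2]^{-2}$, and so $m_{\lambda,b}=c_{b^*}+q^{-2}[2]^{-2}c_{v_{\lambda-\delta}}$. Hence
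\[
(\Psi_0m_{\lambda,b}-m_{\lambda,b})(1_{\lambda-\delta})=\frac{q-q^{-1}}{q+q^{-1}}\notin\A .
\]
Thus $\OK{\A}$ has no $\Psi_0$-invariant basis, and a twist as in (1) is necessary.
\end{rem}

\begin{thebibliography}{Wa23b}

\bibitem[BS24]{BS24} H.~Bao and J.~Song, \emph{Coordinate rings on symmetric spaces}, arXiv:2402.08258.

\bibitem[BS25]{BS25} H.~Bao and J.~Song, \emph{Dual canonical bases and embeddings of symmetric spaces}, arXiv:2505.01173.

\bibitem[BW18]{BW18} H.~Bao and W.~Wang, \emph{Canonical bases arising from quantum symmetric pairs}, Invent. Math. \textbf{213} (2018), 1099--1177.

\bibitem[BW21]{BW21} H.~Bao and W.~Wang, \emph{Canonical bases arising from quantum symmetric pairs of Kac--Moody type}, Compos. Math. \textbf{157} (2021), 1507--1537.

\bibitem[Ka91]{Ka91} M.~Kashiwara, \emph{On crystal bases of the $Q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

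\bibitem[Ka93]{Ka93} M.~Kashiwara, \emph{Global crystal bases of quantum groups}, Duke Math. J. \textbf{69} (1993), 455--485.

\bibitem[Ko14]{Ko14} S.~Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. \textbf{267} (2014), 395--469.

\bibitem[Ko22]{Ko22} S.~Kolb, \emph{The bar involution for quantum symmetric pairs -- hidden in plain sight}, arXiv:2104.06120.

\bibitem[Lu94]{Lu94} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, Boston, 1994.

\bibitem[Lu09]{Lu09} G.~Lusztig, \emph{Study of a $\mathbf Z$-form of the coordinate ring of a reductive group}, J. Amer. Math. Soc. \textbf{22} (2009), 739--769.

\bibitem[Me25]{Me25} S.~Meereboer, \emph{Based morphisms for characters of quantum symmetric pairs}, arXiv:2510.17655.

\bibitem[SZ26]{SZ26} J.~Song and W.~Zhang, \emph{Quantum symmetric spaces at roots of $1$}, arXiv:2610.25624.

\bibitem[Wa23a]{Wa23a} H.~Watanabe, \emph{Stability of $\imath$canonical bases of irreducible finite type of real rank one}, Represent. Theory \textbf{27} (2023), 1--29.

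\bibitem[Wa23b]{Wa23b} H.~Watanabe, \emph{Stability of $\imath$canonical bases of locally finite type}, arXiv:2306.12199.

\end{thebibliography}

\end{document}
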